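\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\step}[1]{\medskip\noindent\underline{#1}}

\title[Long time Strichartz estimates on irrational tori]{A short proof of long time Strichartz estimates on irrational tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the long time Strichartz estimates of Deng, Germain and Guth on generic rectangular tori, and of their optimality for $p\geq 6$. For $\frac{2(d+2)}{d}<p<6$, the proof reaches longer time scales than theirs.
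\end{abstract}

\maketitle

\section{Introduction}

\subsection{Strichartz estimates on tori}
On $\R^d$, a solution of the Schr\"odinger equation with frequencies at most $N$ obeys
$$
\|e^{it\Delta}f\|_{L^p(\R\times\R^d)}\lesssim N^{\frac d2-\frac{d+2}{p}}\|f\|_{L^2}\qquad\text{for } p\geq p^*=\frac{2(d+2)}{d}.
$$
On a compact manifold waves cannot escape, and the estimate must depend on the geometry and on the length of the time interval. General bounds are due to Burq, G\'erard and Tzvetkov~\cite{BGT}. The theory for tori began with Bourgain~\cite{B}, and Bourgain and Demeter~\cite{BD} proved that the Euclidean bound survives there for unit time, up to a factor $N^\varepsilon$. Deng, Germain and Guth~\cite{DGG} showed that on almost every rectangular torus it survives much longer. Their theorem is the subject of this note.

\subsection{Reformulation}
After rescaling, the flow on a rectangular torus becomes the following flow on $\T^d=\R^d/\Z^d$, where $e(y)=e^{2\pi iy}$:
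$$
e^{it\Delta_\beta}f(x)=\sum_{k\in\Z^d}\widehat f(k)\,e\big(k\cdot x-tQ(k)\big),\qquad Q(k)=\beta_1k_1^2+\dots+\beta_dk_d^2 .
$$
As in~\cite{DGG} we take $\beta\in[1,2]^d$. For $N,T\geq1$, let $C_p(N,T)$ be the best constant in
$$
\|e^{it\Delta_\beta}f\|_{L^p([0,T]\times\T^d)}\leq C_p(N,T)\|f\|_{L^2},\qquad \operatorname{Supp}\widehat f\subset[-N,N]^d .
$$
We write $A\preceq B$ if $A\lesssim_\varepsilon N^\varepsilon B$ for every $\varepsilon>0$. The estimate of Bourgain and Demeter~\cite[Theorem 2.4]{BD} states that, for all $d\geq1$ and all $\beta$,
\begin{equation}\label{BD}
C_p(N,1)\preceq N^{\frac d2-\frac{d+2}{p}}\qquad\text{if } p\geq p^*.
\end{equation}
It is the case $T=1$ of the theorem to be proved, and we take it as known, as does~\cite{DGG}. The flow is unitary and preserves Fourier supports, so cutting $[0,T]$ into intervals of length $T_0$ gives
\begin{equation}\label{cut}
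C_p(N,T)^p\leq\Big(1+\frac{T}{T_0}\Big)\,C_p(N,T_0)^p .
\end{equation}

\subsection{Genericity}
From now on $d\geq2$. A statement holds for \emph{generic} $\beta$ if it holds for Lebesgue almost every $\beta\in[1,2]^d$. The only Diophantine condition we need is the classical one: for every $\eta>0$,
\begin{equation}\tag{D}\label{D}
|\beta\cdot X|\gtrsim_{\eta}|X|^{1-d-\eta}\qquad\text{for all } X\in\Z^d\setminus\{0\}.
\end{equation}
It is generic by the Borel--Cantelli lemma, since $\{\beta\in[1,2]^d:|\beta\cdot X|<|X|^{1-d-\eta}\}$ has measure $\lesssim|X|^{-d-\eta}$ and $\{\beta:\beta\cdot X=0\}$ is null.

\subsection{The conjecture of Deng, Germain and Guth}
Given an exponent $\theta(p)$, consider the estimate
\begin{equation}\label{main}
C_p(N,T)\preceq\Big(1+N^{\frac d2-\frac{d+2}{p}}\Big)\bigg[1+\Big(\frac{T}{N^{\theta(p)}}\Big)^{\frac1p}\bigg]\qquad\text{for all } N,T\geq1 .
\end{equation}
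It becomes stronger as $\theta(p)$ increases.

\begin{conj}[\cite{DGG}]\label{conj}
For generic $\beta$, the estimate \eqref{main} holds and is sharp with $\theta(p)=0$ for $p\leq p^*$, with $\theta(p)=\frac d2(p-p^*)$ for $p^*<p<6$, and with $\theta(p)=2d-2$ for $p\geq6$.
\end{conj}

The main theorem of~\cite{DGG} (Theorem 1.4 there) establishes the conjecture outside the range $p^*<p<6$. Inside that range it gives \eqref{main} with one of the two exponents
\begin{equation}\label{old}
\theta_1(p)=\frac{2(d-1)}{8+p-p^*}\,(p-p^*),\qquad\theta_2(p)=\frac{d(d-2)}{4(d-1)}\,(p-p^*),
\end{equation}
the choice depending on $d$ and $p$.

\subsection{First result: optimality}
The lower bound needs no assumption on $\beta$.

\begin{thm}\label{thmlower}
Let $N\geq1$ and $f(x)=\sum_{|k|\leq N}e(k\cdot x)$. For every $\beta\in[1,2]^d$, $1\leq p<\infty$ and $T\geq1$,
$$
\|e^{it\Delta_\beta}f\|_{L^p([0,T]\times\T^d)}\gtrsim N^{\frac d2-\frac{d+2}{p}}\bigg[1+\Big(\frac{T}{N^{2d-2}}\Big)^{\frac1p}\bigg]\|f\|_{L^2}.
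$$
\end{thm}

The proof, in Section~\ref{slower}, is an application of the pigeonhole principle.

\subsection{Second result: the long time estimates}

\begin{thm}\label{thmmain}
For generic $\beta$, the estimate \eqref{main} holds for all $1\leq p<\infty$ with
\begin{equation}\label{theta}
\theta(p)=\begin{cases}
0,&1\leq p\leq p^*,\\[2pt]
\dfrac{d(d-1)}{4d-2}\,(p-p^*),&p^*<p<6,\\[6pt]
2d-2,&p\geq6 .
\end{cases}
\end{equation}
\end{thm}

Together with Theorem~\ref{thmlower}, this contains the main theorem of~\cite{DGG}. Indeed, for $p^*<p<6$ both exponents in \eqref{old} are less than $\frac{d-1}{4}(p-p^*)$, which is less than $\theta(p)$. We do not prove Conjecture~\ref{conj} in this range.

For $p\leq p^*$, Theorem~\ref{thmmain} follows from \eqref{BD} at $p^*$, H\"older's inequality on $[0,1]\times\T^d$, and \eqref{cut} with $T_0=1$. For $p>p^*$, it follows from \eqref{cut} with $T_0=N^{\theta(p)}$ and from Theorems~\ref{thm6} and~\ref{thmmid}, proved in Sections~\ref{s6} and~\ref{smid}.

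\subsection{The method and earlier work}
Both upper bounds come from viewing $t\mapsto t\beta$ as a line in $\T^d$, each point of which prescribes a separate time for each coordinate. For $p=6$, averages along a long piece of the line are controlled by averages over $\T^d$, where the problem is one-dimensional. For $p<6$, a random point of the line has independent coordinates, and this gives a fourth moment bound on the kernel. One $TT^*$ argument then replaces the two level set arguments of~\cite{DGG}. We need no major and minor arcs, no pointwise kernel bound, no dispersive estimate, no multiplicative Diophantine condition, and no count of near resonances.

Several ingredients are borrowed. The reduction of $p>6$ to $p=6$, the use of \eqref{D} there, and the idea of averaging over $\beta$ come from~\cite{DGG}. Lemma~\ref{line} is Ingham's band-limited weight argument~\cite{I}. It is a finite time form of the Kronecker--Weyl theorem, which Inami~\cite{In} applies in the space variable to quasi-periodic data.

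The work closest to Section~\ref{smid} is that of Deng, Germain, Guth and Rydin Myerson~\cite{DGGM} on generic \emph{non-rectangular} two-dimensional tori, among which the rectangular ones form a null set. The idea of using the $L^4_tL^\infty_x$ norm of the kernel is theirs. They bound it by the geometry of numbers and, through level sets, reach the exponent $\frac{p-4}{3}$, which is the middle line of \eqref{theta} for $d=2$. For spectral projectors, Germain and Rydin Myerson~\cite{GM} separate small from large times, and interpolate the large time part between a decoupling bound and a generic $L^1_tL^\infty_x$ kernel bound. We follow the same pattern. Related $TT^*$ arguments appear in~\cite{KV,Z}.

\subsection{Notations}
Implicit constants may depend on $d$ and $p$, and also on $\beta$ except where we integrate over $\beta$. The distance from $y$ to $\Z$ is $\|y\|$, and $q'$ is the exponent conjugate to $q$. In Sections~\ref{s6} and~\ref{smid} we assume, as we may, that $N$ is a power of $2$. The Fej\'er kernel is
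$$
F_L(y)=\sum_{|m|<L}\Big(1-\frac{|m|}{L}\Big)e(my)=\frac1L\Big(\frac{\sin\pi Ly}{\sin\pi y}\Big)^2 .
$$
It is nonnegative, and $F_L(y)\gtrsim L$ when $\|y\|\leq\frac1{2L}$.

\section{Optimality for $p\geq6$}\label{slower}

\subsection*{Proof of Theorem~\ref{thmlower}}
Let $\delta=\frac{1}{20N^2}$, and let $\mathcal R$ be the set of $t\in[0,T]$ such that $\|\beta_it\|\leq\delta$ for all $i$.

\step{Step 1: the measure of $\mathcal R$.} Cut $\T^d$ into $O(N^{2d})$ cubes of side at most $\delta$. One of them contains $t\beta$ for all $t$ in a set $E\subset[0,T]$ of measure $\gtrsim TN^{-2d}$. Fix $t_0\in E$. The numbers $|t-t_0|$ with $t\in E$ belong to $\mathcal R$, and they fill a set of measure at least $|E|/2$. Since also $[0,\delta/2]\subset\mathcal R$, we get $|\mathcal R|\gtrsim N^{-2}+TN^{-2d}$.

\step{Step 2: conclusion.} If $t\in\mathcal R$, $|x|\leq\frac1{20N}$ and $|k|\leq N$, then $\|k\cdot x-tQ(k)\|\leq\frac1{10}$. Hence $|e^{it\Delta_\beta}f(x)|\gtrsim N^d$ for these $(t,x)$, and
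$$
\|e^{it\Delta_\beta}f\|^p_{L^p([0,T]\times\T^d)}\gtrsim N^{dp-d}\big(N^{-2}+TN^{-2d}\big).
$$
It remains to divide by $\|f\|_{L^2}^p\sim N^{dp/2}$. \qed

\section{The sharp estimate for $p\geq6$}\label{s6}

\begin{thm}\label{thm6}
If $\beta$ satisfies \eqref{D} and $p\geq6$, then $C_p(N,N^{2d-2})\preceq N^{\frac d2-\frac{d+2}{p}}$.
\end{thm}

\subsection{Averages along the line $t\beta$}

\begin{lem}\label{line}
Assume \eqref{D}. Let $G\geq0$ be a trigonometric polynomial on $\T^d$ with frequencies in $[-3N^2,3N^2]^d$. If $\eta>0$ and $T\geq N^{2d-2+\eta}$, then
$$
\int_0^TG(t\beta)\dd t\lesssim_\eta T\int_{\T^d}G .
$$
\end{lem}

\begin{proof}
By \eqref{D}, there is $C=C(\beta,\eta)\geq1$ such that $CT|\beta\cdot X|\geq1$ for every nonzero frequency $X$ of $G$. Fix a Schwartz function $\phi\geq0$ with $\phi\geq1$ on $[0,1]$ and $\operatorname{Supp}\widehat\phi\subset(-1,1)$. Then
\[
\int_0^TG(t\beta)\dd t\leq\int_\R\phi\Big(\frac{t}{CT}\Big)G(t\beta)\dd t=CT\sum_X\widehat G(X)\,\widehat\phi(-CT\beta\cdot X)=CT\,\widehat\phi(0)\,\widehat G(0).\qedhere
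\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm6}}
Let $\operatorname{Supp}\widehat f\subset[-N,N]^d$, and set
$$
U(s,x)=\sum_k\widehat f(k)\prod_{i=1}^de(k_ix_i-s_ik_i^2),\qquad(s,x)\in\T^d\times\T^d,
$$
so that $e^{it\Delta_\beta}f(x)=U(t\beta,x)$.

\step{Step 1: the norm of $U$.} The case $d=1$, $p=6$ of \eqref{BD}, which is an elementary estimate of Bourgain~\cite{B}, reads
$$
\Big\|\sum_{|n|\leq N}b_n\,e(ny-\sigma n^2)\Big\|_{L^6_{\sigma,y}(\T^2)}\preceq\|b\|_{\ell^2}.
$$
Write $U=\sum_nU_n\,e(nx_d-s_dn^2)$, where $U_n$ depends only on the other $2d-2$ variables. Apply the last estimate in $(s_d,x_d)$, then Minkowski's inequality, and repeat in each coordinate:
\begin{equation}\label{tensor}
\|U\|_{L^6(\T^{2d})}\preceq\Big\|\Big(\sum_n|U_n|^2\Big)^{\frac12}\Big\|_{L^6}\leq\Big(\sum_n\|U_n\|_{L^6}^2\Big)^{\frac12}\preceq\dots\preceq\|f\|_{L^2}.
\end{equation}

\step{Step 2: conclusion.} Lemma~\ref{line} applies to $G(s)=\int_{\T^d}|U(s,x)|^6\dd x$ with $T=N^{2d-2+\eta}$. Since $\eta>0$ is arbitrary, \eqref{tensor} gives $C_6(N,N^{2d-2})^6\preceq N^{2d-2}$. By Cauchy--Schwarz, $|U|\lesssim N^{d/2}\|f\|_{L^2}$. Therefore, for $p\geq6$,
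$$
C_p(N,N^{2d-2})^p\preceq N^{\frac d2(p-6)}N^{2d-2}=N^{\frac{dp}{2}-(d+2)},
$$
as claimed. \qed

\begin{rem}
The following addition is not needed for Theorem~\ref{thmmain}. It recovers the two-sided, lossless form of optimality in \cite[Theorem 1.3]{DGG}. Let $p>6$, $T\geq N^{2d-2+\eta}$ and $M=N^2$. Convolution in $s$ with $\prod_i(2F_{2M}-F_M)(s_i)$ leaves $U$ unchanged. This kernel is dominated by $\Phi(s)=\prod_i(2F_{2M}+F_M)(s_i)$, which has integral $3^d$. By H\"older's inequality, $\int|U|^p\dd x\lesssim\Phi*\int|U|^p\dd x$, and Lemma~\ref{line} applies to the right-hand side. Now run Step~1 in $L^p$, where the one-dimensional estimate holds with constant $O(N^{\frac12-\frac3p})$ by \cite[Theorem 1.1]{KV}. The result is $C_p(N,T)\lesssim_\eta T^{\frac1p}N^{\frac d2-\frac{3d}{p}}$, which matches Theorem~\ref{thmlower} up to a constant.
\end{rem}

\section{A bound for $p^*<p<6$}\label{smid}

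\begin{thm}\label{thmmid}
For generic $\beta$ and all $p^*<p<6$, we have $C_p(N,N^{\theta(p)})\preceq N^{\frac d2-\frac{d+2}{p}}$, with $\theta(p)$ as in \eqref{theta}.
\end{thm}

\subsection{The fourth moment of the fundamental solution}
Let $P_N$ be the projection onto frequencies in $[-N,N]^d$, and let $K_N(t)$ be the convolution kernel of $e^{it\Delta_\beta}P_N$. It is a product of one-dimensional sums, so
$$
\|K_N(t)\|_{L^\infty}=\prod_{i=1}^dW(\beta_it),\qquad\text{where}\quad W(s)=\sup_{y}\Big|\sum_{|n|\leq N}e(ny-sn^2)\Big| .
$$
The function $W$ is even and $1$-periodic. The next bound is classical, and we include a proof.

\begin{lem}\label{weyl}
$\displaystyle\int_0^1W(s)^4\dd s\preceq N^2$.
\end{lem}

\begin{proof}
Expand the square of the sum, and group the terms by the difference $h$ of the two indices. Each group is a geometric series with ratio $e(-2hs)$, so
$$
W(s)^2\lesssim\sum_{|h|\leq2N}\min\big(N,\|2hs\|^{-1}\big)\lesssim\sum_{L=1,2,4,\dots,N}\ \sum_{|h|\leq2N}F_L(2hs).
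$$
For the second inequality, use for each $h$ the largest dyadic $L\leq\min\big(N,\frac1{2\|2hs\|}\big)$. The inner sum on the right has the form $\sum_{|j|\leq4N^2}c_j\,e(2js)$, with
$$
0\leq c_j\leq\#\{(h,m)\in\Z^2:|h|,|m|\leq2N,\ hm=j\}.
$$
Thus $c_0\lesssim N$, and $c_j\preceq1$ for $j\neq0$ by the divisor bound. By Parseval's identity, the inner sum has norm $\preceq N$ in $L^2([0,1])$. Summing over the $1+\log_2N$ values of $L$ gives $\|W^2\|_{L^2}\preceq N$.
\end{proof}

\begin{prop}\label{moment}
For generic $\beta$, every $\varepsilon>0$, and all powers of two $N,T\geq1$,
$$
\int_1^T\|K_N(t)\|_{L^\infty}^4\dd t\lesssim_\varepsilon(NT)^\varepsilon\,TN^{2d}.
$$
\end{prop}

\begin{proof}
For $t\geq1$, periodicity gives $\int_1^2W(bt)^4\dd b=\frac1t\int_t^{2t}W^4\leq2\int_0^1W^4$. By Fubini's theorem and Lemma~\ref{weyl},
$$
\int_{[1,2]^d}\int_1^T\|K_N(t)\|_{L^\infty}^4\dd t\dd\beta\preceq TN^{2d}.
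$$
Hence the series
$$
\sum_{N,T\text{ dyadic}}\frac{(NT)^{-\varepsilon}}{TN^{2d}}\int_1^T\|K_N(t)\|_{L^\infty}^4\dd t
$$
is integrable in $\beta$, and so is finite almost everywhere. Apply this with $\varepsilon=1,\frac12,\frac13,\dots$
\end{proof}

\subsection{Proof of Theorem~\ref{thmmid}}
Fix $\beta$ as in Proposition~\ref{moment}, and let $T$ be the power of two with $N^{\theta(p)}\leq T<2N^{\theta(p)}$. Put $I_j=[2j,2j+1]$ and $J=I_0\cup\dots\cup I_{T-1}$. Regard $A=e^{it\Delta_\beta}P_N$ as a map from functions on $\T^d$ to functions on $J\times\T^d$. Since $J$ and $J+1$ cover $[0,2T]$, it suffices to prove that $\|A\|_{L^2\to L^p}\preceq N^{\frac d2-\frac{d+2}{p}}$.

Write $\|\cdot\|_{(q)}$ for the operator norm from $L^{q'}(J\times\T^d)$ to $L^q(J\times\T^d)$. The operator $S=AA^*$ is given by
$$
Sg(t)=\int_Je^{i(t-t')\Delta_\beta}P_Ng(t')\dd t',\qquad\text{and}\qquad\|S\|_{(q)}=\|A\|_{L^2\to L^q}^2 .
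$$
Split it as $S=S_0+S_1$, where $S_0=\sum_j\mathbf 1_{I_j}S\,\mathbf 1_{I_j}$.

\step{Step 1: the diagonal part.} Let $q\geq p^*$. The block $\mathbf 1_{I_j}S\,\mathbf 1_{I_j}=(\mathbf 1_{I_j}A)(\mathbf 1_{I_j}A)^*$ has norm $C_q(N,1)^2$. The $I_j$ are disjoint and $\ell^{q'}\subset\ell^q$, so the same bound holds for $S_0$. By \eqref{BD},
\begin{equation}\label{diag}
\|S_0\|_{(q)}^{q/2}\leq C_q(N,1)^q\preceq N^{\frac d2(q-p^*)}.
\end{equation}

\step{Step 2: the off-diagonal part at $p^*$ and at $10$.} By \eqref{BD} and \eqref{cut}, $\|S\|_{(p^*)}\preceq T^{2/p^*}$. Subtracting $S_0$ and using \eqref{diag},
\begin{equation}\label{off1}
\|S_1\|_{(p^*)}\preceq T^{2/p^*}.
\end{equation}
Next, $e^{it\Delta_\beta}P_N$ has norm $1$ on $L^2$ and norm at most $\|K_N(t)\|_{L^\infty}$ from $L^1$ to $L^\infty$. It therefore has norm at most $\|K_N(t)\|_{L^\infty}^{4/5}$ from $L^{10/9}$ to $L^{10}$. Only times with $1\leq|t-t'|\leq2T$ contribute to $S_1$. Young's inequality $L^5*L^{10/9}\subset L^{10}$ in the time variable and Proposition~\ref{moment} give
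\begin{equation}\label{off2}
\|S_1\|_{(10)}\leq\bigg(\int_{1\leq|t|\leq2T}\|K_N(t)\|_{L^\infty}^4\dd t\bigg)^{\frac15}\preceq T^{2/10}N^{2d/5}.
\end{equation}
The factor $T^\varepsilon$ was absorbed because $T$ is bounded by a fixed power of $N$.

\step{Step 3: interpolation.} Write $\frac1p=\frac{1-\alpha}{p^*}+\frac{\alpha}{10}$, that is, $\alpha=\frac{10(p-p^*)}{p(10-p^*)}$. The Riesz--Thorin theorem, applied to \eqref{off1} and \eqref{off2}, gives $\|S_1\|_{(p)}\preceq T^{2/p}N^{2d\alpha/5}$. Since $10-p^*=\frac{8d-4}{d}$, we have $\frac{dp\alpha}{5}=\frac{d^2}{4d-2}(p-p^*)$. Adding \eqref{diag} with $q=p$,
$$
\|A\|_{L^2\to L^p}^p=\|S\|_{(p)}^{p/2}\preceq N^{\frac d2(p-p^*)}+TN^{\frac{d^2}{4d-2}(p-p^*)}.
$$
Finally, $\frac d2-\frac{d^2}{4d-2}=\frac{d(d-1)}{4d-2}$, so by the choice of $T$ both terms are comparable to $N^{\frac d2(p-p^*)}=N^{\frac{dp}{2}-(d+2)}$. This proves Theorem~\ref{thmmid}, and with it Theorem~\ref{thmmain}. \qed

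\end{document}
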